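\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\U}{\mathsf{U}_\infty}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bc}{\mathbf{c}}

\title{\Large\sf Existence and nonexistence of type II blowup solutions to the semilinear heat equation with double power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of $u_t=\Delta u+|u|^{p-1}u-|u|^{q-1}u$ in $\R^n$, where $n\geq3$, $p=\frac{n+2}{n-2}$ and $q\in(0,1)$. Harada constructed type II blowup solutions for $n=5$ and expected that they exist in no other dimension. We prove that radial type II blowup occurs if and only if $n\leq6$. It occurs for a solution bounded from below if and only if $n\leq5$, and for a nonnegative solution if and only if $n\leq4$. For $n=3,4$ and every $q$, we construct an infinite sequence of nonnegative type II solutions with exact rates and profiles.
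\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u+|u|^{p-1}u-|u|^{q-1}u&\text{in }\R^n\times(0,T),\\
u|_{t=0}=u_0&\text{on }\R^n,
\end{cases}
\end{equation}
where
\[
n\geq3,\qquad p=\tfrac{n+2}{n-2},\qquad q\in(0,1).
\]
The absorption term is not Lipschitz, but it is monotone. Every bounded continuous $u_0$ therefore generates a unique maximal classical solution which is bounded on compact time intervals. Small solutions vanish in finite time. If the maximal existence time $T$ is finite, the blowup is of type I when
\[
\limsup_{t\to T}\,(T-t)^{\frac1{p-1}}\|u(t)\|_\infty<\infty,
\]
and of type II otherwise.

Our starting point is the work of Harada \cite{H}. For $n=5$, he obtains a sequence of type II solutions of \eqref{main} by attaching a positive Talenti bubble to a negative solution of $u_t=\Delta u-|u|^{q-1}u$ which vanishes at the origin at $t=T$. Such dead-core solutions come from Guo and Wu \cite{GW} and Seki \cite{Seki}. In \cite[Remark 2.4]{H} he states the belief that type II blowup occurs only for $n=5$.

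Much more is known about the Fujita equation
\begin{equation}\label{fujita}
u_t=\Delta u+|u|^{p-1}u.
\end{equation}
Type II blowup was discovered by Herrero and Vel\'azquez \cite{HV} for large supercritical $p$. For $p=\frac{n+2}{n-2}$, Filippas, Herrero and Vel\'azquez \cite{FHV} predicted type II solutions when $3\leq n\leq6$. Rigorous constructions are given in \cite{dP3} for $n=3$, \cite{Sch} for $n=4$, \cite{dP5,H5} for $n=5$ and \cite{H6} for $n=6$. These solutions change sign. Indeed, Matano and Merle \cite{MM} exclude type II blowup for nonnegative radial solutions, under mild conditions on the data, although Naito and Suzuki \cite{NS} find it on shrinking domains for $n=3$. For $n\geq7$, type II blowup is excluded by Collot, Merle and Rapha\"el \cite{CMR} near the ground state, by Wang and Wei \cite{WW} for nonnegative solutions, and by Miura, Takahashi and Zhou \cite{MTZ} in general.

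None of these results on \eqref{fujita} covers \eqref{main}. We ask in which dimensions \eqref{main} has radial type II solutions, and whether they have to change sign. We answer both questions for every $q\in(0,1)$. The main new phenomenon appears for $n=3,4$. There a positive bubble can be attached to a \emph{positive} dead-core solution, and the absorption itself makes the bubble concentrate.

\section{Main result}\label{s:main}
We write
\[
m=\tfrac{n-2}2,\qquad\beta=\tfrac2{1-q},\qquad r=|x|,\qquad s=T-t,\qquad z=r/\sqrt s.
\]
The Talenti solution and its rescalings are
\[
\Q(y)=\big(1+\tfrac{|y|^2}{n(n-2)}\big)^{-m},\qquad\Q_\lambda(x)=\lambda^{-m}\Q(x/\lambda).
\]
Thus $\Q\sim\A|y|^{-2m}$ at infinity, with $\A=(n(n-2))^m$. The function $\U=L_1r^\beta$, where $L_1^{q-1}=\beta(\beta+n-2)$, solves $\Delta\U=\U^q$. We define $\gamma>0$ and $\nu$ by
\[
\gamma(\gamma+n-2)=qL_1^{q-1},\qquad\nu=\beta-\gamma.
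\]
Since $q\beta=\beta-2$, we have $0<\nu<2$. For $n=3,4$ we use three more functions, which are discussed in Section \ref{s:pre}.
\begin{itemize}
\item $\W$ is the radial solution of $\Delta\W=\W^q$ in $r>0$ with $\W-\A r^{-2m}\to0$ as $r\to0$.
\item $\Phi$ is a bounded radial steady state of \eqref{main} with $\Phi/\U\to1$ as $r\to0$.
\item $e_J$ is the even polynomial with $e_J(0)=1$ for which $r^\gamma s^Je_J(z)$ solves $w_t=\Delta w-q\U^{q-1}w$.
\end{itemize}

\begin{thm}\label{T1}
Let $n\in\{3,4\}$, $q\in(0,1)$ and $J\in\N=\{1,2,\dots\}$. Put $\eta=(T-t)^{J/\nu}$ and $\xi=r/\eta$. For every small $T>0$ there is a radial $u_0\in C_c^\infty(\R^n)$ with $u_0\geq0$ whose solution exists on $[0,T)$ and has the following properties as $t\to T$.
\begin{enumerate}[\rm(i)]
\item The blowup is of type II, and
\[
\|u(t)\|_\infty=(1+o(1))\,(T-t)^{-\frac{J(\beta+n-2)}{\beta-\gamma}}.
\]
\item There is $\lambda(t)=(1+o(1))\eta^{2+\beta/m}$ such that, for each $K>1$,
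\[
u=\begin{cases}
\Q_\lambda+\eta^\beta\big(\W(\xi)-\A\xi^{-2m}+o(1)\big)&\text{uniformly for }\xi\leq K,\\[1mm]
\Phi+\eta^\beta\big(\W(\xi)-\U(\xi)\big)\big(e_J(z)+o(1)\big)&\text{uniformly for }\xi\geq1,\ z\leq K.
\end{cases}
\]
\item $u$ is bounded in the region $\xi\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $n=6$ and $q\in(0,1)$. For every small $T>0$ there are a radial $u_0\in C_c^\infty(\R^6)$, a constant $c>0$ and $\lambda(t)=(c+o(1))(T-t)^{5/4}$ such that
\[
u=\Q_\lambda-s^{-1}+O\big(s^{3/2}(\lambda+r)^{-3}\big)\quad\text{for }z\leq1,\qquad u=O(s^{-1})\quad\text{for }z\geq1.
\]
In particular $\|u(t)\|_\infty=(c^{-2}+o(1))(T-t)^{-5/2}$, and the blowup is of type II.
\end{thm}

\begin{thm}\label{T3}
Let $q\in(0,1)$. A radial blowup solution of \eqref{main} is of type I in each of the following cases:
\[
\text{\rm(a) }n=5\text{ and }u\geq0,\qquad\text{\rm(b) }n=6\text{ and }\inf_{\R^n\times(0,T)}u>-\infty,\qquad\text{\rm(c) }n\geq7.
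\]
\end{thm}

For $n=5$ and each $J\in\N$, \cite[Theorem 1]{H} provides a radial solution which is the sum of a cut off bubble $\Q_{\lambda(t)}$ and a bounded function, with $\lambda\asymp(T-t)^{2(1+J\beta/\nu)}$. It is of type II and bounded from below. Together with Theorems \ref{T1}--\ref{T3}, this gives the following.

\begin{cor}
Let $n\geq3$ and $q\in(0,1)$. Then \eqref{main} has
\begin{enumerate}[\rm(i)]
\item a radial type II solution if and only if $n\leq6$,
\item a radial type II solution bounded from below if and only if $n\leq5$,
\item a nonnegative radial type II solution if and only if $n\leq4$.
\end{enumerate}
\end{cor}

\begin{rem}
A solution made of a positive bubble and a bounded remainder is bounded from below. Hence $n=3,4,5$ is the whole range in which the radial connection problem of {\rm\cite{H}} can be solved. The matching for $n=3,4$ differs from that for $n=5$, and so does the formula for the rate.
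\end{rem}

\begin{rem}
The mechanism in Theorem \ref{T2} is that of {\rm\cite{FHV,H6}}. We use a flatter outer profile, so the rate has no logarithmic factor.
\end{rem}

\begin{rem}
We do not claim that these are all the type II rates. Radial symmetry is essential in our proof of Theorem \ref{T3}.
\end{rem}

We outline the proofs. For Theorems \ref{T1} and \ref{T2} we take a finite dimensional family of initial data and apply a degree argument, in the spirit of \cite{HV,Seki}. In Theorem \ref{T1} there are three regions: the inner region $r\sim\lambda$, the semiinner region $r\sim\eta$ and the selfsimilar region $r\sim\sqrt s$. Two devices replace the gluing system and the correction terms of \cite{H}.
\begin{enumerate}
\item Near the origin we estimate $u_t$, which solves a homogeneous linear equation (Section \ref{s:in}). The solution is then recovered from $u(0,t)$ by an ordinary differential equation in $r$.
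\item In the selfsimilar region we linearize around the exact steady state $\Phi$, and we follow only the moments of the solution (Section \ref{s:out}).
\end{enumerate}
Theorem \ref{T2} is proved in Section \ref{s:six}. For Theorem \ref{T3} we use a mountain pass argument to produce a solution whose bubble hardly moves. An intersection argument shows that a concentrating bubble cannot pass through it (Section \ref{s:non}).

\section{Preliminary}\label{s:pre}
Put $f_1(u)=|u|^{p-1}u$, $f_2(u)=|u|^{q-1}u$ and $f=f_1-f_2$. Their primitives vanishing at $0$ are $F_1,F_2,F$. The norm and the inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

The difference quotients of $f$ are bounded from above on bounded sets. This gives the comparison principle and continuous dependence in $L^\infty$. For $a\in\R$ and $b\neq0$ we have
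\begin{equation}\label{f2}
|f_2(a)-f_2(b)|\leq2|b|^{q-1}|a-b|,\qquad|f_2(a)-f_2(b)-f_2'(b)(a-b)|\leq C|b|^{q-2}|a-b|^2.
\end{equation}

\subsection{Linearized problem around the ground state}
Let $V_\lambda=p\Q_\lambda^{p-1}$ and $Z=m\Q+y\cdot\nabla\Q$. Then $(\Delta+V_1)Z=0$, $|Z|\leq m\Q$, and $|Z|\asymp|y|^{-2m}$ at infinity. Since $Z$ has exactly one zero, $\Delta+V_1$ has exactly one positive radial eigenvalue $\mu_0$. Its eigenfunction $Y>0$ decays exponentially and is orthogonal to $Z$. We normalize $\|Y\|=1$ and put
\[
Z_\lambda=\lambda^{-m}Z(x/\lambda),\qquad Y_\lambda=\lambda^{-n/2}Y(x/\lambda).
\]
The following coercivity property is standard.

\begin{lem}\label{coer}
Write a radial $\varphi\in\dot H^1$ as $\varphi=\kappa Z_\lambda+\varphi_1$ with $(\nabla\varphi_1,\nabla Z_\lambda)=0$. Then
\[
\|\nabla\varphi\|^2-\int V_\lambda\varphi^2\geq c\|\nabla\varphi_1\|^2-C\lambda^{-2}(\varphi,Y_\lambda)^2.
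\]
\end{lem}
\begin{proof}
Let $\lambda=1$. The form is a compact perturbation of $\|\nabla\varphi\|^2$. It is nonnegative on $\{(\varphi,Y)=0\}$, and its radial kernel is spanned by $Z$. So it is coercive under the two orthogonality conditions, and the inequality follows.
\end{proof}

A second radial solution of $(\Delta+V_1)\tilde Z=0$ satisfies $|\tilde Z|\leq C(1+r^{-2m})$. By variation of constants, a radial solution of $(\Delta+V_\lambda)\omega=g$ with $\omega(0)=0$ obeys
\begin{equation}\label{volt}
|\omega(r)|\leq C\int_0^r|g(r')|\,r'dr',
\end{equation}
with $C$ independent of $\lambda$.

\subsection{Steady states}
In this subsection $n\in\{3,4\}$, $d=n+2\gamma$ and $\Delta_d=\pa_r^2+\frac{d-1}r\pa_r$. Note that
\begin{equation}\label{conj}
(\Delta-q\U^{q-1})(r^\gamma h)=r^\gamma\Delta_dh.
\end{equation}
We fix $\sigma_1\in(0,\min\{\nu,1\})$.

\begin{lem}\label{LW}
The function $\W$ exists for all $r>0$, and $w=\W-\A r^{-2m}$ satisfies $0\leq w\leq Cr^{1-q}$ for $r\leq1$. The function $\h=r^{-\gamma}(\W-\U)$ decreases to a constant $\B>0$, and $|\h-\B|+r|\h'|\leq Cr^{-\sigma_1}$ for $r\geq1$.
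\end{lem}
\begin{proof}
Let $\mathcal Ig(r)=\frac1{2m}\int_0^r(1-(r'/r)^{2m})g(r')r'dr'$. We have to solve $w=\mathcal I[(\A r^{-2m}+w)^q]$. Here $2mq<2$, and the integrand is Lipschitz in $w\geq0$ on bounded intervals. So Picard iteration converges for all $r$, and $w\leq Cr^{2-2mq}\leq Cr^{1-q}$ for $r\leq1$. Since
\[
\W-\U=\A r^{-2m}+\mathcal I[\W^q-\U^q]
\]
and $\mathcal I$ has a positive kernel, we get $\h\geq\A r^{-2m-\gamma}$.

By \eqref{conj}, \eqref{f2} and concavity, $0\leq-\Delta_d\h\leq Cr^{-2-\nu}\h^2$. Thus $r^{d-1}\h'$ is nonincreasing. As $\h\to\infty$ at $0$, it follows that $\h'<0$. Let $\B\geq0$ be the limit at infinity. If $\h=O(r^{-a})$ with $0\leq a<d-2-\sigma_1$, one integration gives $r\h'=O(r^{-a-\sigma_1})$. The case $a=0$ is the stated estimate. If $\B=0$, iteration gives $\h=O(r^{-a})$ for all $a<d-2=2m+2\gamma$. This contradicts the lower bound.
\end{proof}

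\begin{lem}
There is a bounded radial solution of $\Delta\Phi+f(\Phi)=0$ which is positive for $r>0$ and satisfies $\inf_{r\geq1}\Phi>0$. Near the origin, $\Phi=\U(1+\phi)$ with $|\phi|+r|\phi'|+r^2|\phi''|\leq Cr^2$.
\end{lem}
\begin{proof}
With dots denoting derivatives in $\log r$, the equation is
\[
\ddot\phi+(2\beta+2m)\dot\phi+L_1^{q-1}\big(1+\phi-(1+\phi)^q\big)=-L_1^{p-1}r^{\beta(p-q)}(1+\phi)^p.
\]
Both characteristic roots at $\phi=0$ have negative real part, and $\beta(p-q)>2$. The contraction principle, applied from $\log r=-\infty$, gives a solution near $r=0$. The energy $\frac12\Phi'^2+F(\Phi)$ starts from $0$ and decreases. So $\Phi$ extends globally and stays in a compact subset of $\{u>0:F(u)<0\}$ for $r\geq1$.
\end{proof}

Put $\W_\eta=\eta^\beta\W(r/\eta)$ and $w_\eta=\eta^\beta w(r/\eta)$. The next lemma says that an almost stationary radial function with a large value at the origin is a bubble followed by $\W_\eta$.

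\begin{lem}\label{LE}
For $K\geq1$ there are $\delta_K,C_K>0$ with the following property. Let $\eta\leq\delta_K$ and $\lambda=\eta^{2+\beta/m}$. Let $u$ be a regular radial solution of
\[
\Delta u+f(u)=\phi,\qquad u(0)=\lambda^{-m},\qquad\text{where }\int_0^{K\eta}|\phi|\,r\,dr\leq\delta_K\eta^\beta.
\]
Then $u$ exists for $r\leq K\eta$, and there $\frac12\Q_\lambda\leq u\leq C_K\Q_\lambda$ and
\[
|u-\Q_\lambda-w_\eta|\leq C_K\Big(\int_0^r|\phi|\,r'dr'+\eta^{\beta+2}\Big).
\]
\end{lem}
\begin{proof}
Write $\xi=r/\eta$, $y=r/\lambda$ and $\epsilon=\lambda/\eta$. Then $\epsilon^{1-q}\leq\eta^2$ and $\Q_\lambda\asymp\eta^\beta(\epsilon+\xi)^{-2m}$. The function $\omega=u-\Q_\lambda-w_\eta$ vanishes at $0$ and solves
\[
(\Delta+V_\lambda)\omega=\phi+\{f_2(u)-f_2(\W_\eta)\}-V_\lambda w_\eta-\{f_1(u)-f_1(\Q_\lambda)-V_\lambda(u-\Q_\lambda)\}.
\]
As long as $|\omega|\leq\eta^\beta$, the last two terms are bounded by
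\[
CV_\lambda\eta^\beta\big(\xi^{1-q}+\eta^\beta/\Q_\lambda\big)\leq CV_\lambda\eta^{\beta+2}(1+y)^{1-q}.
\]
We also have $|\Q_\lambda+w_\eta-\W_\eta|\leq C\eta^\beta\xi^{-2m}\min\{1,y^{-2}\}$. Hence \eqref{f2} gives
\[
|f_2(u)-f_2(\W_\eta)|\leq C\eta^{-2}|\omega|+C\eta^{\beta-2}\xi^{-2mq}(\epsilon/\xi)^{1-q}.
\]
Since $2mq+1-q<2$, \eqref{volt} yields
\[
|\omega(r)|\leq C\int_0^r\big(|\phi|+\eta^{-2}|\omega|\big)r'dr'+C\eta^{\beta+2}.
\]
Gronwall's lemma proves the estimate. For small $\delta_K$ it also shows that $|\omega|$ never reaches $\eta^\beta$, and that $u\asymp\Q_\lambda$ as stated.
\end{proof}

\subsection{Local behavior of the heat equation}
Here $d>2$ is any real number. Let $\langle a,b\rangle=\int_0^\infty ab\,e^{-z^2/4}z^{d-1}dz$. Let $e_j$ be the even polynomial of degree $2j$ with
\[
(\Delta_d-\tfrac z2\pa_z)e_j=-je_j,\qquad e_j(0)=1.
\]
The $e_j$ are orthogonal, the leading coefficient of $e_j$ has sign $(-1)^j$, and $s^je_j(z)$ solves $h_t=\Delta_dh$. Given $J$, we fix $\Xi_0,\dots,\Xi_J\in C_c^\infty(1,2)$ with $\langle\Xi_i,e_j\rangle=\delta_{ij}$ for $i,j\leq J$.

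\begin{lem}\label{LO}
Fix $B\in\R$ and $\delta\in(0,1)$. Consider a family of regular solutions of $h_t=\Delta_dh+G$, each defined on some interval $[0,t_1]$ with $t_1<T\leq1$. Regard $H=s^{-J}h$ as a function of $(z,t)$ and put $a_j(t)=\langle H-Be_J,e_j\rangle$. Assume the following, uniformly in the family.
\begin{enumerate}[\rm(i)]
\item For each $j\geq0$, $\langle G,e_j\rangle=O(s^{J-1+\delta})$ and $a_j(0)=\sum_{i\leq J}c_i\langle\Xi_i,e_j\rangle+O(T^\delta)$.
\item $a_j(t_1)=0$ for $j\leq J$.
\item $|H|\leq C(z^{2-d}+z^{2J})$, and $H_z$ is bounded on compact subsets of $z>0$.
\end{enumerate}
Then $c_j=O(T^\delta)$. Moreover $H\to Be_J$ as $s\to0$, locally uniformly in $z>0$ and uniformly in the family.
\end{lem}
\begin{proof}
We have $\frac d{dt}(s^{J-j}a_j)=s^{-j}\langle G,e_j\rangle$. For $j\leq J$ we integrate from $t_1$ and get $a_j=O(s^\delta)$. In particular $c_j=O(T^\delta)$. For $j>J$ we integrate from $0$ and get $a_j=O(s^\delta)$ again.

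By (iii), along any sequence with $s\to0$ a subsequence of $H-Be_J$ converges locally uniformly, and the limit $H_0$ is orthogonal to all even polynomials. The Fourier transform of $H_0(|z|)e^{-z^2/4}|z|^{d-1}$ is entire and all its derivatives vanish at $0$. Hence $H_0=0$.
\end{proof}

\subsection{A continuation lemma}
\begin{lem}\label{LD}
Let $\mathcal K$ be a relatively closed subset of $[-1,1]^N\times[0,T)$ containing $[-1,1]^N\times\{0\}$, and let $\mathcal G:\mathcal K\to\R^N$ be continuous. Suppose that $\pm\mathcal G_i(\bc,0)>0$ when the $i$th coordinate of $\bc$ is $\pm1$. Suppose also that every zero of $\mathcal G$ is an interior point of $\mathcal K$ in $\R^N\times[0,T)$. Then $\mathcal G(\cdot,t_1)$ has a zero for every $t_1<T$.
\end{lem}
\begin{proof}
Let $\mathcal O$ be the interior of $\mathcal K$ and $\mathcal O_t$ its slice at time $t$. The zeros with $t\leq t_1$ form a compact subset of $\mathcal O$. By the generalized homotopy invariance of the Brouwer degree, $\deg(\mathcal G(\cdot,t),\mathcal O_t,0)$ does not depend on $t$. At $t=0$ it equals $1$ by excision.
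\end{proof}

\section{Formal derivation of blowup speed}
This section is heuristic and is not used in the proofs. In the selfsimilar region we look for a solution of the form
\[
u\approx\Phi+\B r^\gamma s^Je_J(z),
\]
as in \cite{Seki,H} but with the positive sign. For $r\ll\sqrt s$ the solution should be almost stationary. By Lemma \ref{LE}, it is then $\Q_\lambda$ in the inner region and $\W_\eta$ in the semiinner region, where $\lambda^m=\eta^{\beta+2m}$. By Lemma \ref{LW}, $\W_\eta\approx\U+\B\eta^\nu r^\gamma$ for $r\gg\eta$. Matching gives
\[
\eta^\nu=s^J,\qquad\|u(t)\|_\infty\approx\lambda^{-m}=s^{-J(\beta+2m)/\nu}.
\]

The motion of the bubble adds to its tail a constant of size $|\dot\lambda|\lambda^{1-m}\int_{|y|<\eta/\lambda}Z^2$. For $n=3,4$ this is $O(\eta^{\beta+2}s^{-1}|\log s|)=o(\eta^\beta)$, so the picture is consistent. For $n=5$ it would be much larger than $\eta^\beta$. In \cite{H} it is this constant, and not the tail, that is matched with the semiinner profile.

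\section{Formulation}
In this section and the next two, $n\in\{3,4\}$, $d=n+2\gamma$ and
\[
\eta=s^{J/\nu},\qquad\xi=r/\eta,\qquad\lambda_0=\eta^{2+\beta/m},\qquad\varrho=\eta/\sqrt s,\qquad h=r^{-\gamma}(u-\Phi).
\]
Note that $\varrho$ is a positive power of $s$.

We use a small constant $z_0\in(0,\frac12)$ with $e_J>0$ on $[0,2z_0]$. It is fixed in Section \ref{s:in}, and $T$ is chosen after it. The constants $c,C$ do not depend on $z_0$, $T$, or the parameters $\bc,t_1$ below. The symbol $o(1)$ stands for a quantity bounded by a function of $s$ which tends to zero with $s$. This function may depend on $z_0$ but not on $T,\bc,t_1$. Since $s\leq T$, such a quantity is small when $T$ is small.

\subsection{Setting}
Let $\bc=(\theta,c_0,\dots,c_J)\in[-1,1]^{J+2}$. In the definition of the initial data, $\eta,\lambda_0,\xi,z$ are evaluated at $t=0$. Let $u_{\sf in}$ be the radial solution of
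\begin{equation}\label{uin}
\Delta u_{\sf in}+f(u_{\sf in})=\theta\eta^{\beta+m}\lambda_0^{-n/2}\chi(r/\lambda_0),\qquad u_{\sf in}(0)=\lambda_0^{-m}.
\end{equation}
By Lemma \ref{LE} and the equation, $u_{\sf in}$ is positive for $\xi\leq3$, and $\eta^{-\beta}u_{\sf in}=\W(\xi)+O(\eta)$ in $C^2(1\leq\xi\leq2)$. We define
\begin{align*}
u_{\sf out}&=\Phi+T^Jr^\gamma\Big\{\h(\xi)e_J(z)\chi(T^{1/4}z)+\sum_{j\leq J}c_j\Xi_j(z)\Big\},\\
u_0&=\chi(\xi)u_{\sf in}+(1-\chi(\xi))\chi(r)u_{\sf out}.
\end{align*}
The term in braces is positive for small $z$. For the remaining $z$ we have $|u_{\sf out}-\Phi|\leq CT^{(2J-\nu)/4}\Phi$. Hence $0\leq u_0\in C_c^\infty$.

We fix the following constants.
\begin{itemize}
\item $l=2J+\gamma$, and $z_1\geq2$ with $z_1^2\geq2l(l+n-2)$.
\item $K_0=1+\h(1)\max_{z\leq z_1}|e_J|+\sum_j\|\Xi_j\|_\infty$.
\item $k$ with $\gamma<k<\sqrt{\gamma(\gamma+2m)}$, and $\sigma=\frac12(k-\gamma)(\frac J\nu-\frac12)$. Note that $k-\gamma<m\leq1$.
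\item $R\geq2$ so large that, for small $r$ and some $c>0$,
\begin{equation}\label{R}
|u-\Phi|\leq K_0R^{-\nu}r^\beta\quad\Longrightarrow\quad u\geq\tfrac12\Phi,\quad qr^2u^{q-1}\geq k^2+c.
\end{equation}
\end{itemize}
The last choice is possible because $qr^2\U^{q-1}=\gamma(\gamma+2m)$. Put
\[
\zeta=\min\{1,(\xi/R)^{-k}\}\,\chi(z/z_0),\qquad X=\eta^{\beta+m-1}s^\sigma.
\]
Then $\zeta_t\leq0$. Since $s^J=\eta^\nu$ and $n\leq4$,
\begin{equation}\label{small}
\|\xi^{-k}s^{J-1}r^\gamma\|_{L^2(z\leq1)}=C\eta^{\beta+m-1}\varrho^{k-\gamma+\frac{4-n}2}=o(X).
\end{equation}

Let $\mathcal K$ be the set of pairs $(\bc,t_1)$, $0\leq t_1<T$, such that the solution exists on $[0,t_1]$ and satisfies there:
\begin{itemize}
\item[(A1)] $u(0,t)=(\alpha\eta)^{-\beta-2m}$ with $\frac12\leq\alpha(t)\leq2$,
\item[(A2)] $|h|\leq K_0s^J$ for $\xi\geq1$, $z\leq z_1$,
\item[(A3)] $\|\zeta u_t\|+\lambda_0^{n/2}\|u_t\|_{L^\infty(r\leq\lambda_0)}\leq X$.
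\end{itemize}
We write $\lambda=u(0,t)^{-1/m}\asymp\lambda_0$ and $y=r/\lambda$.

\begin{lem}\label{init}
At $t=0$ we have $\alpha=1$, {\rm(A2)} is strict, and the left-hand side of {\rm(A3)} is $o(X)$.
\end{lem}
\begin{proof}
Only the last claim needs an argument. By \eqref{uin}, the region $\xi\leq1$ contributes $O(\eta^{\beta+m})$. For $1\leq\xi\leq2$ we have $\eta^{-\beta}u_0=\W+O(\varrho)$ in $C^2$. So $u_t=O(\eta^{\beta-2}\varrho)$ there, which contributes $O(\eta^{\beta+m-1}\varrho)$.

For $\xi\geq2$ and $z\leq2z_0$, we have $u_0=\Phi+De_J$, where $D=\W_\eta-\U$ solves $\Delta D=f_2(\U+D)-f_2(\U)$. We use $e_J=1+O(z^2)$, $r|D'|\leq CD$ and $\Phi=\U(1+O(r^2))$ to get
\[
u_t=\Delta(De_J)+f(\Phi+De_J)-f(\Phi)=O(D/T)=O(T^{J-1}r^\gamma).
\]
Now apply \eqref{small}.
\end{proof}

\begin{lem}\label{rough}
Let $(\bc,t_1)\in\mathcal K$ and $K\geq1$. For $t\leq t_1$,
\begin{align}
&u=\Q_\lambda+w_{\alpha\eta}+o(\eta^\beta)&&\text{for }\xi\leq K,\label{r1}\\
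&u\asymp\Q_\lambda,\quad|u-\Q_\lambda|\leq C\lambda^{1-m}(1+y)&&\text{for }\xi\leq1,\label{r2}\\
&u\leq C,\quad|h|\leq Cs^J(1+z^2)^J&&\text{for }\xi\geq1,\label{r3}\\
&u\asymp r^\beta&&\text{for }\xi\geq1,\ z\leq z_1.\label{r4}
\end{align}
Moreover, for $\xi\geq2$,
\begin{equation}\label{r5}
r|h_r|\leq C_Ks^J\quad(z\leq K),\qquad r^2|h_t|\leq Cs^J\quad(z\leq1).
\end{equation}
\end{lem}
\begin{proof}
By (A3) and the Cauchy--Schwarz inequality,
\[
\int_0^r|u_t|\,r'dr'\leq C_KX(\lambda+r)^{1-m}\sqrt{\log(2+y)}\qquad\text{for }\xi\leq K.
\]
The right-hand side is $o(\eta^\beta)$, and it is at most $C\lambda^{1-m}(1+y)$. Also $\eta^{\beta+2}\leq C\lambda^{1-m}$, and $w_{\alpha\eta}\leq C\eta^{\beta+2}(1+y)$ for $\xi\leq1$. Lemma \ref{LE}, with $\alpha\eta$ in place of $\eta$, gives \eqref{r1} and \eqref{r2}. Then \eqref{r4} follows from \eqref{r1} for $\xi\leq R$, and from (A2) and \eqref{R} for $\xi\geq R$.

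In the region $z\geq z_1$, comparison with $\dot M=M^p$ gives $u\leq C$, because $T$ is small. So $|u-\Phi|$ is a subsolution of $\pa_t-\Delta-C$ there. The function
\[
e^{Ct}\big(r^l-l(l+n-2)sr^{l-2}\big)
\]
is a supersolution and is comparable with $r^l$. Hence $|u-\Phi|\leq Cr^l$, which proves \eqref{r3}.

Finally, $u-\Phi$ solves a linear equation whose potential is $O(1+r^{-2})$ by \eqref{f2}. Where \eqref{r4} holds, the potential also has scale invariant H\"older bounds. Interior estimates on cylinders of radius comparable with $r$ give \eqref{r5}. They hold up to $t=0$, since $u_0-\Phi$ has the corresponding scale invariant $C^3$ bounds.
\end{proof}

\subsection{Fixed point argument}\label{s:fix}
Put $\tilde Y=\chi(2\xi)Y_\lambda$ and $\tilde h=(1-\chi(\xi/2))h$, and define
\[
b=(u_t,\tilde Y),\qquad a_j=\langle s^{-J}\tilde h-\B e_J,e_j\rangle,\qquad\mathcal G(\bc,t_1)=(b,a_0,\dots,a_J)(t_1).
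\]
Sections \ref{s:in} and \ref{s:out} prove the following a priori estimate.

\begin{prop}\label{P}
Let $z_0$ and then $T$ be small. If $(\bc,t_1)\in\mathcal K$ and $\mathcal G(\bc,t_1)=0$, then $\bc\in(-1,1)^{J+2}$ and {\rm(A1)--(A3)} are strict on $[0,t_1]$. Moreover, for every $K$,
\begin{equation}\label{final}
\alpha=1+o(1),\qquad s^{-J}h=\h(\xi)e_J(z)+o(1)\quad\text{for }\xi\geq1,\ z\leq K.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
The data are smooth and $f$ is H\"older continuous. By continuous dependence and Schauder estimates, $u$ and $u_t$ are continuous in $(\bc,x,t)$ as long as the solution exists. Lemma \ref{rough} bounds $u$ on $[0,t_1]$. Thus $\mathcal K$ is relatively closed and $\mathcal G$ is continuous.

By Lemma \ref{init}, $\mathcal K$ contains every $(\bc,0)$. By \eqref{uin}, $b(0)$ is a positive multiple of $\theta$. By Lemma \ref{LW}, for some $\delta>0$ and every $j$,
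\begin{equation}\label{aj}
a_j(0)=\sum_{i\leq J}c_i\langle\Xi_i,e_j\rangle+O(T^\delta).
\end{equation}
Proposition \ref{P} shows that the zeros of $\mathcal G$ are interior points of $\mathcal K$. Lemma \ref{LD} therefore gives zeros $(\bc^{(i)},t_i)$ with $t_i\to T$. A limit point of $\bc^{(i)}$ yields a solution on $[0,T)$ which satisfies \eqref{r1}, \eqref{r3} and \eqref{final}. These are the assertions of the theorem. The blowup is of type II because $J(\beta+2m)/\nu>m/2=1/(p-1)$.
\end{proof}

\section{In the inner region}\label{s:in}
We assume the hypotheses of Proposition \ref{P} and improve (A3). Since $u>0$ for $z\leq z_1$, the function $\phi=u_t$ solves $\phi_t=\Delta\phi+f'(u)\phi$ there.

\subsection{The unstable mode}
We have
\[
\dot b=\big(\phi,\ \pa_t\tilde Y+\Delta\tilde Y+f'(u)\tilde Y\big).
\]
The terms in which a derivative falls on $\chi(2\xi)$ are smaller than any power of $s$. By (A3), $|\dot\lambda|/\lambda\leq CX/\lambda$. For $\xi\leq1$, \eqref{r2} gives
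\[
u^{q-1}\leq C\eta^{-2}\leq C\lambda^{-1},\qquad|pu^{p-1}-V_\lambda|\leq C\Q_\lambda^{p-2}|u-\Q_\lambda|\leq C\lambda^{-1}(1+y).
\]
Hence $|\dot b-\mu_0\lambda^{-2}b|\leq C\lambda^{-1}X$. We integrate backward from $b(t_1)=0$. Since $\lambda_0X$ decreases in $t$, we obtain
\begin{equation}\label{b}
|b|+|(\zeta\phi,Y_\lambda)|\leq C\lambda X.
\end{equation}
At $t=0$ this gives $|\theta|\leq C\lambda_0/\eta<1$.

\subsection{Energy estimate for $u_t$}
Write $\varphi=\zeta\phi=\kappa Z_\lambda+\varphi_1$ as in Lemma \ref{coer}, and put
\[
\D=\|\nabla\varphi_1\|^2+\int_{\xi\geq1}r^{-2}\varphi^2.
\]
We integrate $r^{-2}\kappa^2Z_\lambda^2$ over $1\leq\xi\leq2$ and apply Hardy's inequality to $\varphi_1$. This gives
\begin{equation}\label{kap}
\kappa^2\lambda^m\eta^\beta\asymp\kappa^2(\lambda/\eta)^{2m}\leq C\D.
\end{equation}
Since $\int_{\xi\leq1}Z_\lambda^2\leq C(\lambda/\eta)^{2m}\eta^2|\log s|$, it follows that
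\begin{equation}\label{poin}
\|\varphi\|^2\leq\big(4z_0^2s+C\eta^2|\log s|\big)\D\leq5z_0^2s\,\D.
\end{equation}

As $\zeta_t\leq0$, integration by parts shows that
\[
\frac12\frac d{dt}\|\varphi\|^2\leq-\|\nabla\varphi\|^2+\int V_\lambda\varphi^2+\int(pu^{p-1}-V_\lambda)\varphi^2+\int\big(|\nabla\zeta|^2\phi^2-qu^{q-1}\varphi^2\big).
\]
For $z\leq z_0$ we have $|\nabla\zeta|=k\zeta r^{-1}\mathbf 1_{\xi>R}$. For $z_0\leq z\leq2z_0$, \eqref{r5} gives $|\phi|\leq Cz_0^{-2}s^{J-1}r^\gamma$. By \eqref{R}, \eqref{r4} and \eqref{small}, the last integral is at most
\[
-c\int_{\xi\geq1}r^{-2}\varphi^2+o(X^2/s).
\]
Next, \eqref{r1} gives
\[
|pu^{p-1}-V_\lambda|\leq C\Q_\lambda^{p-2}\eta^\beta\big(\xi^{1-q}+o(1)\big)\qquad\text{for }\xi\leq1.
\]
In this region we therefore have $r^2|pu^{p-1}-V_\lambda|\leq C\lambda^m\eta^\beta=o(1)$, and
\[
\int_{\xi\leq1}|pu^{p-1}-V_\lambda|Z_\lambda^2\leq C\eta^\beta\int\Q_\lambda^p\big(\xi^{1-q}+o(1)\big)=o(\lambda^m\eta^\beta).
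\]
For $\xi\geq1$ we use $pu^{p-1}\leq C$. With \eqref{kap} and Hardy's inequality, these bounds give $\int(pu^{p-1}-V_\lambda)\varphi^2\leq o(\D)$. From Lemma \ref{coer}, \eqref{b} and \eqref{poin} we conclude that
\[
\frac d{dt}\|\varphi\|^2\leq-\frac c{z_0^2s}\|\varphi\|^2+o(X^2/s).
\]

The function $X^2$ is a fixed power of $s$. We choose $z_0$ so that $c/z_0^2$ exceeds its exponent by at least $1$. By Lemma \ref{init}, $\sup_{[0,t_1]}\|\varphi\|/X$ then tends to zero as $T\to0$. For $r\leq2\lambda_0$ we have $|f'(u)|\leq C\lambda_0^{-2}$. The local $L^2$--$L^\infty$ estimate at scale $\lambda_0$, with \eqref{uin} as initial data, gives the same smallness for $\lambda_0^{n/2}\|\phi\|_{L^\infty(r\leq\lambda_0)}/X$. So (A3) is strict.

\section{In the selfsimilar and semiinner regions}\label{s:out}
We continue the proof of Proposition \ref{P}. By \eqref{conj}, $h_t=\Delta_dh+G$, where
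\[
r^\gamma G=f(u)-f(\Phi)+q\U^{q-1}(u-\Phi).
\]
The difference $\Phi^{q-1}-\U^{q-1}$ is bounded. For $\xi\geq1$, \eqref{f2} and \eqref{r3} therefore give
\begin{equation}\label{G}
|G|\leq C(r^{-2-\nu}h^2+|h|)\leq Cs^J(r^{-2}\xi^{-\sigma_1}+1)(1+z^2)^{2J}.
\end{equation}
By \eqref{r5}, $\tilde G=\tilde h_t-\Delta_d\tilde h$ satisfies the last bound for all $r$. Since $\xi=z/\varrho$ and $d>2+\sigma_1$,
\[
|\langle\tilde G,e_j\rangle|\leq C_js^{J-1}(\varrho^{\sigma_1}+s).
\]
In view of \eqref{aj}, \eqref{r3} and \eqref{r5}, Lemma \ref{LO} applies to $\tilde h$. It gives $|c_j|<1$ and
\begin{equation}\label{loc}
s^{-J}h=\B e_J(z)+o(1)\qquad\text{locally uniformly in }z>0.
\end{equation}

We carry this estimate inward. Fix $z_*\in(0,1)$ so small that, for $z\leq z_*$,
\[
e_{J+1}\geq\tfrac12,\qquad(\pa_t-\Delta_d)(s^J\xi^{-\sigma_1})\geq cs^Jr^{-2}\xi^{-\sigma_1}.
\]
We also have $(\pa_t-\Delta_d)(s^ae_{J+1})=(J+1-a)s^{a-1}e_{J+1}$. For $\epsilon>0$ consider
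\[
\bar h=s^J\big\{C\xi^{-\sigma_1}+(\epsilon+C_\epsilon\sqrt s)\,e_{J+1}(z)\big\}\qquad\text{in }\xi\geq1,\ z\leq z_*.
\]
We take $C$ large independently of $\epsilon$, and then $C_\epsilon$ large. By \eqref{G}, $(\pa_t-\Delta_d)\bar h\geq|G|$. Moreover $\bar h\geq|h-\B s^Je_J|$ on the parabolic boundary. This follows from (A2) on $\xi=1$, from \eqref{loc} on $z=z_*$, and from Lemma \ref{LW} at $t=0$. Since $\epsilon$ is arbitrary, the maximum principle and \eqref{loc} give
\begin{equation}\label{mid}
|s^{-J}h-\B e_J(z)|\leq C\xi^{-\sigma_1}+o(1)\qquad\text{for }\xi\geq1,\ z\leq K.
\end{equation}
On the other hand, \eqref{r1} says that
\begin{equation}\label{match}
s^{-J}h=\alpha^\nu\h(\xi/\alpha)+o(1)\qquad\text{for }1\leq\xi\leq K.
\end{equation}
We compare the two formulas at $\xi=K$ and find $\B|\alpha^\nu-1|\leq CK^{-\sigma_1}+o(1)$. As $K$ is arbitrary and $\B>0$, we get $\alpha=1+o(1)$. Now \eqref{mid} and \eqref{match} prove \eqref{final}. In particular (A1) and (A2) are strict. This completes the proofs of Proposition \ref{P} and Theorem \ref{T1}.

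\section{The six dimensional case}\label{s:six}
We prove Theorem \ref{T2}. Here $n=d=6$ and $p=m=J=2$. The bubble is followed by modulation and an energy estimate, as in \cite{Sch,CMR}. We keep the conventions on $z_0$, $C$ and $o(1)$. The letter $C_*$ and the symbol $O$ allow dependence on $z_0$.

\subsection{Setting}
Let $M(t)$ be the solution of $\dot M=f(M)$ which tends to $+\infty$ at $T$. Then $M=s^{-1}+O(s^{1-q})$. Put $\lambda_0=s^{5/4}$ and $K_0=1+\sum_{j\leq2}\|\Xi_j\|_\infty$. Fix $z_1\geq2$ with $e_2\geq2K_0$ for $z\geq z_1$. For $\bc=(\theta,c_0,c_1,c_2)\in[-1,1]^4$ we take
\[
u_0=\chi(r)\Big\{-M+\Q_{\lambda_0}+\theta T^{7/5}Y_{\lambda_0}+e_2(z)\chi(T^{1/8}z)+\sum_{j\leq2}c_j\Xi_j(z)\Big\}\Big|_{t=0}.
\]
Let $v=u+M$ and $\psi=\chi(z/z_0)v$. The set $\mathcal K$ is now defined by the following conditions on $[0,t_1]$.
\begin{itemize}
\item[(B1)] There is $\lambda\in[\frac12\lambda_0,2\lambda_0]$ such that $\varphi=\psi-\Q_\lambda$ satisfies $(\varphi,Z_\lambda)=0$, and $|v-\Q_\lambda|\leq s^{4/3}(\lambda+r)^{-3}$ for $z\leq z_1$.
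\item[(B2)] $|v-e_2(z)|\leq K_0$ for $\frac12z_0\leq z\leq z_1$.
\end{itemize}
Condition (B1) implies
\begin{equation}\label{B0}
\|\varphi\|\leq s^{1/13}\lambda,\qquad(\lambda+r)^2|\varphi|\leq s^{1/13}.
\end{equation}
By the implicit function theorem, $\lambda$ is unique, continuous in $(\bc,t)$ and $C^1$ in $t$. We put
\[
b=(\varphi,Y_\lambda),\qquad a_j=\langle v-e_2,e_j\rangle,\qquad\mathcal G=(b,a_0,a_1,a_2)(t_1).
\]

At $t=0$ we have $\psi=\Q_{\lambda_0}+\theta T^{7/5}Y_{\lambda_0}+O(T^{3/2})$ in $L^2$. Since $(Y,Z)=0$,
\begin{equation}\label{B00}
\lambda(0)=\lambda_0(0)+O(T^{3/2}),\qquad b(0)=\theta T^{7/5}+O(T^{3/2}),\qquad\|\varphi-bY_\lambda\|\big|_{t=0}=O(T^{3/2}).
\end{equation}
So (B1) and (B2) are strict at $t=0$. Also \eqref{aj} holds with $\delta=\frac12$. Thus $\mathcal G(\cdot,0)$ has the signs required in Lemma \ref{LD}.

Let $(\bc,t_1)\in\mathcal K$. On the parabolic boundary of $\{z\geq z_1\}$ we have $-M\leq u\leq0$, so this holds in the whole region. There $v_t-\Delta v\leq(2/s+1)v$. Since $e_2(z)$ solves $v_t=\Delta v+2v/s$, we obtain
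\begin{equation}\label{ext}
0\leq v\leq\min\{M,Ce_2(z)\}\qquad\text{for }z\geq z_1.
\end{equation}
Hence $\mathcal K$ is relatively closed. From now on we assume $\mathcal G(\bc,t_1)=0$ and improve all the bounds.

\subsection{In the inner region}
We write
\[
\varphi_t=\Delta\varphi+V_\lambda\varphi+\frac{\dot\lambda}\lambda Z_\lambda+g,\qquad g=f(\psi-M)-f(-M)-\Q_\lambda^2-2\Q_\lambda\varphi+g_0.
\]
The cut off error $g_0$ is supported in $z_0\leq z\leq2z_0$. By (B2) and interior estimates, $|g_0|\leq C_*/s$. For $z\geq2z_0$ we simply have $g=\Q_\lambda^2$. From $f_1(u)=|u|u$ and \eqref{f2},
\begin{equation}\label{g}
|g+2M\Q_\lambda|\leq\varphi^2+3M|\varphi|+\Q_\lambda+4M\min\{\Q_\lambda,M\}+|g_0|.
\end{equation}

We differentiate $(\varphi,Z_\lambda)=0$. We use $(\Q,Z)=-\|\Q\|^2$, the identity $\|Z\|^2=\frac85\|\Q\|^2$ (two Beta integrals), and
\[
\int\Q_\lambda\min\{\Q_\lambda,M\}\leq M^{1/4}\int\Q_\lambda^{7/4}=CM^{1/4}\lambda^{5/2}.
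\]
Together with \eqref{B0} and \eqref{g}, this gives
\begin{equation}\label{mod}
\Big|\frac{\dot\lambda}\lambda+\frac5{4s}\Big|\leq C\lambda^{-2}\int\Q_\lambda\varphi^2+Cs^{-12/13}.
\end{equation}
In particular $|\lambda\dot\lambda|\leq Cs^{2/13}$.

Write $\varphi=\kappa Z_\lambda+\varphi_1$ as in Lemma \ref{coer}, and put $\D=\|\nabla\varphi_1\|^2$. The orthogonality in (B1) gives $\kappa\lambda^2\|Z\|^2=-(\varphi_1,Z_\lambda)$ and $\|\varphi\|\leq\|\varphi_1\|$. For $z\leq2z_0$ we use Hardy's inequality and $\|rZ_\lambda\|_{L^2(z\leq1)}\leq C\lambda^2|\log s|^{1/2}$. For $z\geq2z_0$ we use $\varphi_1=-\Q_\lambda-\kappa Z_\lambda$. We find $|\kappa|\leq C(|\log s|\D)^{1/2}+C_*s^{3/2}$, and hence
\begin{equation}\label{D6}
\|\nabla\varphi\|^2\leq C|\log s|\D+s^2,\qquad\|\varphi\|^2\leq Cz_0^2s\,\D+s^3.
\end{equation}
By \eqref{B0} and \eqref{g} we can split $g=g_1+g_2$ with
\[
\|g_1\|\leq3M\|\varphi\|+C_*s^{1/2},\qquad\|rg_2\|\leq Cs^{1/13}\|\nabla\varphi\|+s^{4/3}.
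\]
Since $|b|\leq\min\{\|\varphi\|,C\lambda\|\nabla\varphi\|\}$, Lemma \ref{coer} yields
\begin{equation}\label{two}
\frac12\frac d{dt}\|\varphi\|^2\leq-c\D+C\lambda^{-2}b^2+\mathcal E,\qquad\frac12\frac d{dt}b^2\geq\mu_0\lambda^{-2}b^2-\mathcal E,
\end{equation}
where, by \eqref{D6},
\[
\mathcal E=C\big(\|g_1\|\|\varphi\|+\|rg_2\|\|\nabla\varphi\|+|\lambda\dot\lambda|\|\nabla\varphi\|^2\big)\leq(Cz_0^2+o(1))\D+C_*s^2.
\]

Let $\mathcal F=\|\varphi\|^2-C_1b^2$, with a large constant $C_1\geq2$. For small $z_0$, \eqref{D6} and \eqref{two} give
\[
\dot{\mathcal F}\leq-c\D-\frac4s|\mathcal F|+C_*s^2.
\]
By \eqref{B00}, $\mathcal F(0)\leq C_*T^3$, and therefore $\mathcal F\leq C_*s^3$. Since $b(t_1)=0$, we have $\mathcal F(t_1)\geq0$. Integration over $[t,t_1]$ gives $\int_t^{t_1}\D\leq C_*s^3$. The second inequality of \eqref{two}, integrated over the same interval, gives $b^2\leq C_*s^3$. Thus
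\begin{equation}\label{L2}
\|\varphi\|^2+\int_t^{t_1}\D\,dt'\leq C_*s^3,\qquad|\theta|\leq C_*T^{1/10}.
\end{equation}
We insert $\int\Q_\lambda\varphi^2\leq C\|\nabla\varphi\|^2$ into \eqref{mod} and sum over dyadic intervals of $s$. The result is
\begin{equation}\label{lam}
\int_t^{t_1}\lambda^{-2}\int\Q_\lambda\varphi^2\,dx\,dt'\leq C_*s^{1/2}|\log s|,\qquad\int_t^{t_1}\Big|\frac d{dt'}\log\frac\lambda{\lambda_0}\Big|dt'\leq C_*s^{1/13}.
\end{equation}
So $\lambda/\lambda_0$ stays close to $1$.

Take a point with $z\leq z_1$ and the backward parabolic cylinder of radius $\ell=(\lambda+r)/(4z_1)$ at this point. In the cylinder, $\varepsilon=v-\Q_\lambda$ satisfies
\[
|\varepsilon_t-\Delta\varepsilon|\leq C\ell^{-2}|\varepsilon|+C\big(M+|\dot\lambda|/\lambda\big)\lambda^2\ell^{-4}.
\]
Its $L^2$ norm at each time is $O(s^{3/2})$, by \eqref{L2}, (B2) and \eqref{ext}. At $t=0$ we have $\varepsilon=O(T^{3/2}\ell^{-3})$, by \eqref{B00} and \eqref{L2}. The local $L^2$--$L^\infty$ estimate with a source in $L^1_tL^\infty_x$, together with \eqref{mod} and \eqref{lam}, shows that
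\begin{equation}\label{pt}
|v-\Q_\lambda|\leq C_*s^{3/2}\ell^{-3}+C_*\lambda^2\ell^{-4}\big(\ell^2/s+s^{1/2}|\log s|\big)\leq C_*s^{3/2}(\lambda+r)^{-3}.
\end{equation}
Hence (B1) is strict.

\subsection{In the selfsimilar region}
The function $h=s^2v$ solves $h_t=\Delta h+G$ with $|G|\leq s^2(v^2+C|v|)$. By (B1), $\|v\|_{L^2(z\leq z_1)}\leq C\lambda$. Together with \eqref{ext} this gives
\[
|\langle G,e_j\rangle|\leq C_js^2(s^{-3}\lambda^2+1)\leq C_js^{3/2}.
\]
By \eqref{pt} and \eqref{ext}, $|v|\leq C_*(z^{-4}+z^4)$. Interior estimates then bound $v_z$ locally in $z>0$. Lemma \ref{LO}, with $B=1$ and $\delta=\frac12$, gives $|c_j|<1$ and $v=e_2+o(1)$ locally uniformly. So (B2) is strict.

We now apply Lemma \ref{LD} and pass to the limit as in Section \ref{s:fix}. We obtain a solution on $[0,T)$ which satisfies \eqref{ext} and \eqref{pt}. By \eqref{lam}, $\lambda/\lambda_0$ has a positive limit. Theorem \ref{T2} is proved.

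\section{Nonexistence of type II blowup}\label{s:non}
We prove Theorem \ref{T3}. Throughout this section $n\geq5$, and $u$ is a radial solution with blowup time $T$. After a shift of time we may assume $u_0\in W^{1,\infty}$.

\subsection{Rescaled limits}
The following lemma adapts arguments of Giga and Kohn \cite{GK2} and of Matano and Merle \cite{MM}. We use the theorem of \cite{GK1} that, for $p\leq\frac{n+2}{n-2}$, every bounded solution on $\R^n$ of
\begin{equation}\label{ss}
\Delta w-\tfrac12y\cdot\nabla w-\tfrac1{p-1}w+|w|^{p-1}w=0
\end{equation}
is one of the constants $0,\pm\kappa_0$, where $\kappa_0=(p-1)^{-1/(p-1)}$.

\begin{lem}\label{LB}
\begin{enumerate}[\rm(i)]
\item If $t_k\to T$ and $\ell_k=o(\sqrt{T-t_k})$, then a subsequence of $\ell_k^mu(\ell_ky,t_k)$ converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to $0$ or to some $\pm\Q_\lambda$.
\item If the blowup is of type II, then for some such sequence the limit is $\pm\Q$, locally uniformly in $\R^n$.
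\item $\limsup_{t\to T}s^{m/2}|u|\leq\kappa_0$, locally uniformly in $z>0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x_0\in\R^n$ and $T'\in[T/2,T]$, put $w(y,\tau)=e^{-m\tau/2}u(x_0+e^{-\tau/2}y,T'-e^{-\tau})$ and $d\Gamma=e^{-|y|^2/4}dy$. The energy
\[
E=\int\Big(\tfrac12|\nabla w|^2+\tfrac m4w^2-F_1(w)+e^{-(1+m(1-q)/2)\tau}F_2(w)\Big)d\Gamma
\]
satisfies
\[
\frac{dE}{d\tau}\leq-\int w_\tau^2\,d\Gamma,\qquad\frac12\frac d{d\tau}\int w^2d\Gamma\geq-2E+\frac{p-1}{p+1}\int|w|^{p+1}d\Gamma.
\]
In both inequalities the absorption has the favorable sign. Since $w$ exists for all large $\tau$, Jensen's inequality forces $E\geq0$ and $\int w^2d\Gamma\leq C$. It follows that, uniformly in $x_0$ and $T'$,
\begin{equation}\label{GK}
\iint w_\tau^2\,d\Gamma d\tau\leq C,\qquad\int_\tau^{\tau+1}\!\!\int(|\nabla w|^2+|w|^{p+1})\,d\Gamma d\tau'\leq C.
\end{equation}
The choice $T'=t+\ell^2$ gives
\begin{equation}\label{mor}
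\int_{t-\ell^2}^t\int_{|x-x_0|<\ell}|u|^{p+1}\leq C\ell^2\qquad\text{for }t\geq T/2,\ \ell^2\leq T-t.
\end{equation}

We claim that
\begin{equation}\label{univ}
P:=\min\{r,\sqrt s\}^m|u|\leq C.
\end{equation}
Otherwise we choose $(x_k,t_k)$ with $P(x_k,t_k)\geq\frac12\sup_{t\leq t_k}P\to\infty$, and put $\ell_k=|u(x_k,t_k)|^{-1/m}$. The functions
\[
u_k(y,t)=\ell_k^mu(x_k+\ell_ky,t_k+\ell_k^2t),\qquad t\leq0,
\]
are locally bounded. In their equation the absorption carries the factor $\ell_k^{2+m(1-q)}\to0$. A subsequence converges to a continuous $u_\infty$ with $|u_\infty(0,0)|=1$. Since $|x_k|/\ell_k\to\infty$, the limit depends on only one space variable. Thus $\int_{-1}^0\int_{|y|<R}|u_\infty|^{p+1}\geq cR^{n-1}$ for large $R$. This contradicts \eqref{mor}.

For (i) we take $x_k=0$. Compactness away from $y=0$ follows from \eqref{univ}. The first bound in \eqref{GK} reads
\[
\iint\big|u_t-\tfrac1{2s}(mu+x\cdot\nabla u)\big|^2e^{-z^2/4}dx\,dt<\infty,
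\]
so $u_\infty$ is stationary. By \eqref{mor}, $u_\infty\in L^{p+1}$. As a function of $\log|y|$, $\omega=|y|^mu_\infty$ lies in $L^{p+1}(\R)$ and solves $\ddot\omega=m^2\omega-|\omega|^{p-1}\omega$. So it is zero or a homoclinic orbit. This proves (i).

For (ii) we choose $t_k\to T$ at which $s^{m/2}\|u(t)\|_\infty$ equals its maximum over $[0,t_k]$, and put $\ell_k=\|u(t_k)\|_\infty^{-1/m}$. Then $|u_k|\leq1$. By \eqref{univ}, $|u_k(\cdot,0)|$ attains the value $1$ in a fixed ball. So the limit is $\pm\Q$.

For (iii) we take $x_0=0$ and $T'=T$. By \eqref{univ} and \eqref{GK}, every limit of $w$ as $\tau\to\infty$ solves \eqref{ss} for $y\neq0$, belongs to $H^1_{\rm loc}(\R^n)$ and is bounded at infinity. It is then a weak solution on $\R^n$, and it is locally bounded by the Brezis--Kato theorem \cite{BK}. Hence it is $0$ or $\pm\kappa_0$.
\end{proof}

\subsection{Comparison with a slowly moving bubble}
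For \eqref{fujita}, Matano and Merle count the intersections with the steady states $\Q_\mu$. These are not steady states of \eqref{main}. We replace them by solutions obtained from a mountain pass argument, with test functions as in \cite{BN}.

Let $\delta_*,\sigma>0$ be small constants depending only on $n$ and $q$. Let $\rho\in(0,1]$ and $M\in\{0\}\cup[1,\infty)$ satisfy $M\rho^m\leq\delta_*$. Denote by $\Psi$ the radial steady state with $\Psi(0)=2M$, taking $\Psi=0$ if $M=0$. Then $M\leq\Psi\leq2M$ for $r\leq\rho$. For $\mu>0$ put
\[
M_\mu=M+\mu^{\frac12+\sigma},\qquad\psi=(\Q_\mu-M_\mu)_+,\qquad v_\theta=\theta\psi-\Psi.
\]

\begin{lem}\label{LC}
There is no sequence of such $\rho$ and $M$, numbers $\mu\to0$, times $0<t'<t''<T$ and continuous functions $r_0:[t',t'']\to[0,\rho)$ with all of the following properties.
\begin{itemize}
\item[\rm(C1)] $\mu/\rho\to0$, $\Q_\mu(\rho)\leq M_\mu$ and $(t''-t')M\mu^{m-2}\leq\delta_*$.
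\item[\rm(C2)] For $t\in[t',t'']$, $u\geq-M$ on $r=\rho$. Either $r_0\equiv0$, or $u\leq-2M$ on $r=r_0(t)$.
\item[\rm(C3)] Whenever $\theta\to1$, there is eventually a radius $r_*$ such that $u(t')\leq v_\theta$ on $[r_0(t'),r_*]$ and $u(t')\geq v_\theta$ on $[r_*,\rho]$.
\item[\rm(C4)] $r_0(t'')=o(\mu)$, and $\mu^mu(\mu y,t'')\to\Q_{1/2}(y)$ locally uniformly in $y\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that such a sequence exists. For each member we make $f_1$ constant on each side of an interval $[-N,N]$ which contains the values of $u$ on $[t',t'']$, of $\Psi$, and of $v_\theta$ for $|\theta-1|\leq\frac12$. Let $v$ solve the modified equation in $r<\rho$, with $v=-\Psi$ on $r=\rho$ and $v(t')=v_\theta$. This solution is global, it depends continuously on $\theta$ in $L^\infty$, and $v\geq-\Psi$. Let $E$ now be the energy $\int_{r<\rho}(\frac12|\nabla v|^2-F(v))$ of the modified equation, and put $E_*=E(-\Psi)+\frac1n\|\nabla\Q\|^2$.

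\emph{Step 1: a lower bound for the energy.} Since $M\rho^m$ is small, Poincar\'e's inequality shows that $E$ is convex on the functions with values in $[-2M,0]$ and boundary value $-\Psi$. Hence $E(\min\{v,0\})\geq E(-\Psi)$. The modification only decreases $F_1$. So the sharp Sobolev inequality, applied to $v_+$, gives
\begin{equation}\label{pass}
\|v_+\|_{p+1}=\|\Q\|_{p+1}\quad\Longrightarrow\quad E(v)\geq E_*.
\end{equation}

\emph{Step 2: the initial energy.} Put $\mathsf e=M\mu^m+\mu^{2+\sigma}$, which tends to zero. For $a\geq0$ we have
\begin{align*}
F_1(a-\Psi)-F_1(-\Psi)-f_1(-\Psi)a&\geq F_1(a)-\Psi a^p,\\
F_2(a-\Psi)-F_2(-\Psi)-f_2(-\Psi)a&\leq2a^{q+1}.
\end{align*}
Since $m\geq\frac32$, we have $M_\mu\int\Q_\mu^p\leq C\mathsf e$. Hence $\int\psi^{p+1}\geq\int\Q^{p+1}-C\mathsf e$. Choose $\vartheta$ with $\max\{\frac53,1+q\}<\vartheta<\frac{7+q}4$, which is possible because $0<q<1$. Then $\Q\in L^\vartheta$, and for small $\sigma$
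\[
\int\psi^{q+1}\leq M_\mu^{q+1-\vartheta}\int\Q_\mu^\vartheta\leq C\mu^{2+\frac32(2-\vartheta)-(\frac12+\sigma)(\vartheta-q-1)}\leq C\mu^{2+\sigma}.
\]
As $-\Psi$ is a steady state, these estimates give
\[
E(v_\theta)\leq E_*+C\mathsf e-c(\theta-1)^2,\qquad\|(v_\theta)_+\|_{p+1}=\theta\|\Q\|_{p+1}+O(\mathsf e).
\]

\emph{Step 3: choice of $\theta$.} For $\theta=1\pm C_1\sqrt{\mathsf e}$ with $C_1$ large, the energy stays below $E_*$. By \eqref{pass}, $\|v_+(t)\|_{p+1}-\|\Q\|_{p+1}$ then keeps the sign $\pm$. So for some intermediate $\theta$ it vanishes at $t''$. For this $\theta$ we have $E(v(t''))\geq E_*$, and hence $\int_{t'}^{t''}\|v_t\|^2\leq C\mathsf e$. By (C1),
\[
\|v(t'')-v_\theta\|^2\leq C(t''-t')\mathsf e\leq(C\delta_*+o(1))\mu^2.
\]
On every fixed ball, $\mu^mv(\mu y,t'')$ is therefore within $C\sqrt{\delta_*}+o(1)$ of $\Q$ in $L^2$. The function $\Q_{1/2}-\Q$ is positive for small $|y|$ and negative for large $|y|$. If $\delta_*$ is small, (C4) gives radii $r_0(t'')<r_a<r_b<\rho$ with
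\[
(u-v)(r_a,t'')>0>(u-v)(r_b,t'').
\]

\emph{Step 4: intersections.} Consider the plane region $\{r_0(t)\leq r\leq\rho,\ t'\leq t\leq t''\}$. By the maximum principle, each component of $\{u>v\}$ or $\{u<v\}$ meets its parabolic boundary. The axis is not part of this boundary when $r_0\equiv0$. By (C2) and (C3), a path in $\{u>v\}$ joins $(r_a,t'')$ to the right side, or to the bottom at some $r>r_*$. A path in $\{u<v\}$ joins $(r_b,t'')$ to the left side, or to the bottom at some $r<r_*$. These two paths must cross, which is impossible.
\end{proof}

\subsection{The cases $n=5$ and $n=6$}
Suppose that the blowup is of type II in case (a) or (b). Take $t_k,\ell_k$ from Lemma \ref{LB} (ii). The limit is $+\Q$, because $u$ is bounded from below. Put $t''=t_k$, $\mu=2\ell_k$ and $r_0\equiv0$. We fix $M,\rho,t'$ independently of $k$ as follows.
\begin{itemize}
\item In case (a), $M=0$, $\rho=1$, and $t'$ is a time with $u(0,t')>0$.
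\item In case (b), $M=1+\sup(-u)_+$, $M\rho^2\leq\delta_*$ and $(T-t')M\leq\delta_*$.
\end{itemize}
Then (C1), (C2) and (C4) hold.

The function $u(t')+\Psi$ is $C^1$, nonnegative, and positive at the origin. The support of $\psi$ shrinks to the origin. At a zero of $u(t')-v_\theta$ in this support, $\Q_\mu$ therefore lies between two positive constants, and $-\pa_r\Q_\mu\geq c/r\to\infty$. So $u(t')-v_\theta$ has a positive derivative at each such zero. It is negative at the origin and nonnegative outside the support. This proves (C3) and contradicts Lemma \ref{LC}.

\subsection{The case $n\geq7$}
Suppose that the blowup is of type II. There may now be several bubbles of both signs, and we first select one of them.

Fix a small $\delta>0$ with $2^{1+m}\delta\leq\delta_*$. Let $y_-<y_+$ be the two roots of $y^m\Q(y)=\delta$. Fix $z_0\in(0,1)$ with $\kappa_0z_0^m<\delta$. Consider points with $z\leq z_0$, $r^m|u|\geq\delta$ and $t\to T$. By Lemma \ref{LB} (iii), they satisfy $z\to0$. By Lemma \ref{LB} (i), $\pa_r(r^mu)\neq0$ at those where $r^m|u|=\delta$.

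Hence there is $t_0$ such that, for $t\in[t_0,T)$, the set $\{r\leq z_0\sqrt s:r^m|u|\geq\delta\}$ consists of a fixed finite number of disjoint intervals. Their end points are continuous in $t$ and are $o(\sqrt s)$. By Lemma \ref{LB} (ii) there is at least one interval.

Replacing $u$ by $-u$ if necessary, we assume that $u>0$ on the outermost interval. Going inward, let $[r_-(t),r_+(t)]$ be the last interval before the first one on which $u<0$. Let $r_0(t)$ be the right end point of that negative interval. If there is no negative interval, we take the innermost interval and put $r_0\equiv0$. By Lemma \ref{LB} (i), $\lambda=r_+/y_+$ satisfies
\begin{equation}\label{bub}
\lambda^mu(\lambda y,t)\to\Q\ \text{ in }C^1_{\rm loc}(y\neq0),\qquad r_-/\lambda\to y_-,\qquad r_0/\lambda\to0.
\end{equation}
By construction, $u\geq-\delta r^{-m}$ for $r_+\leq r\leq z_0\sqrt s$, and $u\leq\delta r^{-m}$ for $r_0\leq r\leq r_-$.

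We improve these two bounds. For a function $a(t)$ with $a(t_0)=0$, $a\geq0$ and $\dot a\leq1$, let
\[
S_a=2^{1+m/2}\delta\,(r^2+a(t))^{-m/2}.
\]
If $\delta$ and then $T-t_0$ are small, we have
\[
(\pa_t-\Delta)S_a\geq\big(m^2-\tfrac m2\big)\frac{S_a}{r^2+a}\geq S_a^p+1\qquad\text{for }z\leq z_0.
\]
Also $S_a\geq2\delta r^{-m}$ where $r^2\geq a$. Fix $\bar t\geq(t_0+T)/2$ and put $\ell_\pm=\min_{[t_0,\bar t]}r_\pm$.

First take $a=z_0^2s\frac{t-t_0}{T-t_0}$. Since $f(u)\geq-(-u)_+^p-1$, the function $\delta\ell_+^mr^{-2m}-S_a$ is a subsolution. It lies below $u$ on the parabolic boundary of $\{r_+\leq r\leq z_0\sqrt s,\ t_0\leq t\leq\bar t\}$. Next take $a=\ell_-^2\frac{t-t_0}{T-t_0}$. Then $S_a$ is a supersolution, and it lies above $u$ on the parabolic boundary of $\{r_0\leq r\leq r_-,\ t_0\leq t\leq\bar t\}$. Since $\ell_-\asymp\ell_+$, we obtain at $t=\bar t$
\begin{align}
u&\geq\delta\ell_+^mr^{-2m}-2^{1+m}\delta(z_0\sqrt s)^{-m}&&\text{for }r_+\leq r\leq z_0\sqrt s,\label{low}\\
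u&\leq C\ell_+^{-m}&&\text{for }r_0\leq r\leq r_-,\label{up}
\end{align}
with $C$ independent of $\bar t$.

Let $L$ be a large constant, and let $t_k$ be the first time at which $\lambda=(2L)^{-k}\lambda(t_0)$. Since $\lambda=o(\sqrt s)$, we have $(2L)^{2k}(T-t_k)\to\infty$. Hence $T-t_k\leq4L^2(T-t_{k+1})$ for infinitely many $k$. For these $k$ we put
\[
t'=t_k,\quad t''=t_{k+1},\quad\mu=\lambda(t')/L=2\lambda(t''),\quad\rho=z_0\sqrt{T-t''},\quad M=2^{1+m}\delta\rho^{-m}.
\]
On $[t',t'']$ we have $s\asymp\rho^2$ and $r_+=o(\rho)$. Since $m>2$,
\[
(t''-t')M\mu^{m-2}=O\big((\mu/\rho)^{m-2}\big)\to0.
\]
Thus (C1) holds. Property (C2) follows from \eqref{low}, and from $u=-\delta r_0^{-m}$ on $r=r_0$ when $r_0\not\equiv0$. Property (C4) follows from \eqref{bub}.

It remains to check (C3). At $\bar t=t'$ we have $\ell_+=r_+=Ly_+\mu$. We distinguish three ranges.
\begin{itemize}
\item For $r_0\leq r\leq\mu$, \eqref{up} gives $\mu^mu\leq CL^{-m}$, while $\mu^mv_\theta\geq\Q(1)-o(1)$. So $u<v_\theta$ if $L$ is large.
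\item For $\mu\leq r\leq r_+$, the function $\mu^m(u-v_\theta)(\mu y)$ converges in $C^1$ to $\Q_L-\Q$. This limit has exactly one zero. The zero is simple, and the sign changes there from negative to positive.
\item For $r_+\leq r\leq\rho$, we have $v_\theta\leq2\A\mu^mr^{-2m}-M$. By \eqref{low}, $u\geq v_\theta$ if $\delta(Ly_+)^m\geq2\A$.
\end{itemize}
So (C3) holds, and Lemma \ref{LC} gives a contradiction. The proof of Theorem \ref{T3} is complete.

\end{document}
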